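# Thresholds for the amplification of hypermagnetic fields by an oscillating pseudoscalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pseudoscalar $\phi$ with coupling $\lambda$ to the hypercharge topological density can amplify hypermagnetic fields while it oscillates in the electroweak plasma. Treatments based on Ohm's law require $\lambda\dot\phi$ to be comparable to the conductivity $\sigma$. We show that the finite collision time of the plasma lowers this threshold to the plasma frequency or below, a reduction by a factor of about 250 at the electroweak scale. We obtain the growth rate of long wavelength modes for any periodic motion of the scalar and any collision operator with a spectral gap, with an error that is uniform in the oscillation frequency. We also find the exact threshold of the Ohmic theory. There, no bounded motion sustains exponential growth at any wave number if the root mean square of $\lambda\dot\phi$ is below $1.255\,\sigma$, and this constant is optimal.

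## I. INTRODUCTION

Why the universe contains more baryons than antibaryons is still unknown. Hypermagnetic (HM) fields in the symmetric phase of the electroweak (EW) plasma may be part of the answer, because the anomaly ties their Chern-Simons number to baryon number [1]. One would therefore like to know when such fields can grow in a medium that conducts as well as the EW plasma.

Brustein and Oaknin [2,3] proposed that they are amplified by a homogeneous pseudoscalar with the coupling $\frac{\lambda}{4}\phi Y\widetilde Y$, considered earlier for photons in [4]. They described the plasma by Ohm's law. For a field of mass $m$ oscillating with amplitude $\Lambda/\lambda$, they argued that modes with $k<\Lambda m$ and $\Lambda k/m\gtrsim(\sigma/m)^2$ grow from cycle to cycle, and supported this numerically. The two conditions are compatible only if $\Lambda m\gtrsim\sigma$.

Later studies of oscillating pseudoscalars in conducting media have kept Ohm's law [5,6]. Patel, Tashiro and Urakawa [7] required the resonant growth rate to exceed the Ohmic damping rate. Sharma, Majumdar and Sachdeva [8] recently found that conductivity suppresses the mechanism of Ref. [9]. More detailed plasma responses have been used for a constant Chern-Simons coefficient [10], for the dispersion relations of collective modes [11], and for axion-photon mixing in an external magnetic field [12]. We know of no calculation of the net growth per cycle of the diffusive magnetic mode with such a response.

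In this paper we carry out that calculation. Ohm's law describes each half of a slow oscillation accurately, but the gain in one half cancels the loss in the other. The remainder depends on the collision time and has the opposite sign to the Ohmic prediction. Long wavelength fields then grow once $\lambda\dot\phi$ exceeds the plasma frequency $\omega_p\ll\sigma$, even if $m\ll\omega_p$. Two related effects are known. Kraichnan [13] found that a fluctuating $\alpha$ effect can make a turbulent magnetic diffusivity negative, and a pump below the plasma frequency drives a purely growing electrostatic mode [14]. Here the pump is uniform and periodic, and the plasma is at rest.

Section II contains the mode equation and our assumptions. In section III we derive the growth rate and the new threshold. In section IV we find the exact threshold of the Ohmic equation, which shows that no choice of scalar motion can reproduce the effect within that equation. Section V contains our conclusions.

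## II. ELECTRODYNAMICS OF A COLLISIONAL PLASMA DRIVEN BY A PSEUDOSCALAR

We use conformal time $\eta$, denoted by a dot in derivatives, and comoving fields and plasma parameters. The plasma is neutral, isotropic and at rest, with vanishing chemical potentials. With $v=\lambda\dot\phi$, Maxwell's equations are [3]

$$
\dot{\vec B}=-\nabla\times\vec E,\qquad \dot{\vec E}=\nabla\times\vec B-v\vec B-\vec J .\tag{1}
$$

Consider a mode with $\nabla\times\vec B=k\vec B$, so that the sign of $k$ labels the helicity. If its magnetic amplitude is $\beta$, its electric amplitude is $-\dot\beta/k$. In linear response $\vec J=\Sigma_k*\vec E$, where $(\Sigma*f)(\eta)=\int_0^\infty\Sigma(u)f(\eta-u)\,du$. Therefore

$$
\ddot\beta+\Sigma_k*\dot\beta=q\,\beta,\qquad q=kv-k^2 .\tag{2}
$$

The kernel follows from the linearized Boltzmann equation [15]. For $\vec k$ along the $z$ axis,

$$
\Sigma_k(u)=\left(j,\;e^{-u(\mathcal C+ik\hat p_z)}\,j\right).
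$$

Here $j$ is the hypercharge times $\hat p_x$, the scalar product is weighted by minus the energy derivative of the equilibrium distribution, and $(j,j)=\omega_p^2$. The collision operator $\mathcal C$ is symmetric, non-negative and rotation invariant. No conserved quantity contributes to the transverse current of a neutral plasma. We assume that $\mathcal C\ge\nu_0>0$ in this sector, so that there is a slowest relaxation rate. Then

$$
\Sigma_0(u)=\int e^{-\nu u}d\rho(\nu),\qquad |\Sigma_k|\le\omega_p^2e^{-\nu_0u},\qquad |\Sigma_k-\Sigma_0|\le\tfrac12\omega_p^2k^2u^2e^{-\nu_0u},\tag{3}
$$

where $\rho$ is a positive measure on $[\nu_0,\infty)$ of total weight $\omega_p^2$. The first relation is the spectral theorem. The other two follow from the Dyson expansion in $k$, because reflection symmetry makes $\Sigma_k$ real and even in $k$. We use no other property of the plasma. In an initial value problem the convolution stops at $u=\eta$, and the initial perturbation of the plasma adds a source of order $e^{-\nu_0\eta}$ to eq. (2).

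We define

$$
\hat\sigma(s)=\int\frac{d\rho(\nu)}{s+\nu},\qquad \sigma=\hat\sigma(0),\qquad \chi(\omega)=\int\frac{d\rho(\nu)}{\nu^2+\omega^2}=-\frac{\mathrm{Im}\,\hat\sigma(i\omega)}{\omega}.\tag{4}
$$

The mean collision time is $\tau=\chi(0)/\sigma$. Ohm's law is the limit $\tau\to0$ at fixed $\sigma$, in which eq. (2) becomes the equation of Ref. [3],

$$
\ddot\beta+\sigma\dot\beta+(k^2-kv)\beta=0 .\tag{5}
$$

The EW plasma is far from this limit. The Cauchy-Schwarz inequality gives $\sigma\tau\ge\sigma^2/\omega_p^2$. For $g'=0.35$, the formulae of Ref. [15] give $\omega_p=\sqrt{11/18}\,g'T\approx0.27\,T$ and, at leading logarithmic order, $\sigma\approx55\,T$. Hence $\sigma\tau\gtrsim4\times10^4$.

When the oscillations are much faster than the expansion, $\phi$ may be taken periodic with frequency $m$. Then $v=\sum_{n\ne0}v_ne^{inm\eta}$, which we assume continuous. Brackets denote the average over a period, and $\Gamma(k)$ is the largest growth rate per unit time. For a harmonic oscillation $v=\Lambda m\cos m\eta$.

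## III. MAGNETIC FIELD AMPLIFICATION: FINITE COLLISION TIME

A simple case shows the mechanism. Take a single collision rate, $\Sigma=\omega_p^2e^{-\nu u}$, and drop both the $k$ dependence of the kernel and the displacement term $\ddot\beta$. Applying $d/d\eta+\nu$ to eq. (2) gives $\frac{d}{d\eta}[(\omega_p^2-q)\beta]=\nu q\beta$. For $|v|<2\omega_p$ we have $q<\omega_p^2$, and

$$
\beta\propto\frac{1}{\omega_p^2-q}\,\exp\int^\eta\frac{\nu q}{\omega_p^2-q}\,d\eta' .
$$

Ohm's law replaces the integrand by $q/\sigma$, whose average is $-k^2/\sigma$. The full integrand is convex in $q$, so the favorable half of the cycle gains more than the other half loses. For a harmonic oscillation,

$$
\Gamma=\nu\left[\frac{\omega_p^2}{\sqrt{(\omega_p^2+k^2)^2-\Lambda^2m^2k^2}}-1\right].\tag{6}
$$

This is positive for $0<k^2<\Lambda^2m^2-2\omega_p^2$. The threshold is $\langle v^2\rangle=\omega_p^2$, and the longest wavelengths are the first to grow.

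We now treat eq. (2) without these approximations. Fix the plasma and an upper bound on $|v|$. We will show that there are $k_0,\delta>0$ such that, for $|k|\le k_0$, every solution has the form

$$
\beta(\eta)=\beta_0(\eta)\left[\zeta_\infty+O(e^{-\delta\eta})\right].\tag{7}
$$

Here $\beta_0$ is itself a solution, $e^{-\Gamma\eta}\beta_0$ is positive and periodic, and

$$
\Gamma(k)=\frac{k^2}{\sigma}\,(S-1)+O(|k|^3),\qquad S=\sum_{n\ne0}|v_n|^2\,G(nm),\qquad G(\omega)=\frac{\chi(\omega)-1}{|i\omega+\hat\sigma(i\omega)|^2}.\tag{8}
$$

The numbers $k_0$ and $\delta$, and the constant in the error term of (8), do not depend on the period or on the shape of $v$.

We first invert the operator $\mathcal Lw=\dot w+\Sigma_0*w$. Since $\mathrm{Re}\,\hat\sigma>0$ for $\mathrm{Re}\,s\ge0$, the function $s+\hat\sigma(s)$ has no zeros there. For $\mathrm{Re}\,s\ge-\nu_0/2$, $\hat\sigma$ is analytic and bounded, so the zeros in that region are finite in number. Choose $0<\delta\le\nu_0/4$ such that none has $\mathrm{Re}\,s\ge-2\delta$. The difference between $1/(s+\hat\sigma)$ and $1/(s+\nu_0)$ is $O(|s|^{-2})$. Shifting the inversion contour therefore shows that $1/(s+\hat\sigma)$ is the Laplace transform of a function $R(u)=O(e^{-2\delta u})$. Convolution with $R$ inverts $\mathcal L$.

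Next we set $\beta_0=\exp\int^\eta w$, with $w$ real and periodic, and write $I(\eta,u)=\int_{\eta-u}^\eta w$. Equation (2) becomes

$$
\mathcal Lw=q-\mathcal N[w],\qquad \mathcal N[w]=w^2+\int_0^\infty\left[\Sigma_k(u)e^{-I}-\Sigma_0(u)\right]w(\eta-u)\,du .\tag{9}
$$

Consider continuous periodic functions with $\sup|w|\le r$, where $r=2\sup|R*q|=O(k)$. For small $k$ we have $r\le\nu_0/2$, and $|I|\le ru$. By (3), $\mathcal N$ is then Lipschitz on this ball with constant $O(r+k^2)$, and $\mathcal N[0]=0$. For $|k|\le k_0$, the map $w\mapsto R*(q-\mathcal N[w])$ thus sends the ball into itself and contracts distances by at least one half. Its fixed point solves (9) and satisfies

$$
w=k\,R*v+O(k^2).\tag{10}
$$

These estimates involve $v$ only through $\sup|v|$.

The growth rate is $\Gamma=\langle w\rangle$. Averaging (9) gives $\sigma\Gamma=-k^2-\langle\mathcal N\rangle$. Expanding $e^{-I}$ and using (3),

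$$
\langle\mathcal N\rangle=\langle w^2\rangle-\int_0^\infty\Sigma_0(u)\,\big\langle w(\eta-u)\,I(\eta,u)\big\rangle\,du+O(|k|^3).
$$

To this accuracy we may replace $w$ by $kR*v$, whose Fourier coefficients are $w_n=kv_n/[i\omega+\hat\sigma(i\omega)]$ with $\omega=nm$. The average inside the integral is then $\sum|w_n|^2\sin(\omega u)/\omega$, and $\int_0^\infty\Sigma_0(u)\sin\omega u\,du=\omega\chi(\omega)$. Hence

$$
\langle\mathcal N\rangle=\sum_{n\neq0}|w_n|^2\,[1-\chi(nm)]+O(|k|^3)=-k^2S+O(|k|^3),
$$

which proves (8).

It remains to show that no other solution grows faster. Write $\beta=\beta_0\zeta$ and $\xi=\dot\zeta$, with $\xi=0$ for $\eta<0$. Subtracting $\zeta(\eta)$ times the equation for $\beta_0$ gives $\mathcal L\xi+\mathcal M\xi=F$, where

$$
\mathcal M\xi=2w\xi+\int_0^\infty\left[\Sigma_ke^{-I}-\Sigma_0\right]\xi(\eta-u)\,du-\int_0^\infty\Sigma_ke^{-I}\,w(\eta-u)\left(\int_{\eta-u}^\eta\xi\right)du .
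$$

The source $F=O(e^{-(\nu_0-r)\eta})$ comes from the initial data. In the norm $\sup_{\eta\ge0}e^{\delta\eta}|\xi|$, convolution with $R$ is bounded, and $\mathcal M$ has norm $O(k)$ because $\delta+r\le3\nu_0/4$. After decreasing $k_0$ if necessary, we can solve $\xi=\xi(0)R+R*(F-\mathcal M\xi)$ by iteration in this norm. Thus $\xi=O(e^{-\delta\eta})$, which proves (7).

Equation (8) is our principal result. The oscillating scalar changes the magnetic diffusivity from $1/\sigma$ to $(1-S)/\sigma$. **If $S>1$, all sufficiently long modes of both helicities grow exponentially. If $S<1$, they all decay.** In the Ohmic limit $\chi=0$ and $G=-1/(\sigma^2+\omega^2)$, so that the oscillations only increase the damping of these modes.

The threshold can be bounded without knowing the collision operator in detail. Suppose that $\chi(\omega)>1$. The imaginary part of $i\omega+\hat\sigma$ is $-\omega(\chi-1)$, so that

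$$
|i\omega+\hat\sigma|^2\le|\hat\sigma|^2\le\omega_p^2\,\chi ,
$$

where the last step is the Cauchy-Schwarz inequality. Hence $G\ge(1-1/\chi)/\omega_p^2$. Moreover,

$$
\chi(\omega)\ge\frac{\chi(0)}{1+\omega^2/\nu_0^2},\qquad \chi(0)\ge\frac{\sigma^2}{\omega_p^2}.
$$

A harmonic oscillation therefore amplifies HM fields whenever

$$
\langle v^2\rangle=\frac{\Lambda^2m^2}{2}>\frac{\omega_p^2}{1-\varepsilon},\qquad \varepsilon\equiv\frac{\omega_p^2}{\sigma^2}\left(1+\frac{m^2}{\nu_0^2}\right)<1 .\tag{11}
$$

In the EW plasma $\varepsilon\approx2.5\times10^{-5}$ for $m\ll\nu_0$.

For an oscillation of any fixed shape, $S\to G(0)\langle v^2\rangle$ as $m\to0$, because $G$ is bounded and continuous. The exact long wavelength threshold in this limit is

$$
\langle v^2\rangle=\frac{\sigma^2}{\sigma\tau-1}.\tag{12}
$$

For $\sigma\tau\gg1$ this is $\sigma/\tau$, which equals $\omega_p^2$ for a single collision rate and is smaller for any other spectrum of rates.

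For a single rate $\nu$, the threshold of a harmonic oscillation is explicit at all masses with $m^2<\omega_p^2-\nu^2$:

$$
\frac{\Lambda^2m^2}{2}=\frac{(\omega_p^2-m^2)^2+\nu^2m^2}{\omega_p^2-m^2-\nu^2}.\tag{13}
$$

When $\nu\ll\omega_p$, it falls to $\nu(2\omega_p+\nu)$ for $m$ just below $\omega_p$. Throughout this range the decay of $\phi$ into two plasmons is forbidden. Modeling the plasma by a photon mass $\omega_p$ would also miss the instability, since that model has no diffusive mode and no tachyonic band for $|v|<2\omega_p$.

We close this section with an order of magnitude estimate of the range of (8). Take a single rate $\nu=\omega_p^2/\sigma\sim10^{-3}T$, with $m\lesssim\nu$ and $v\sim\omega_p$. Then $\int|R|\sim1/\nu$ and $r\sim|k|\nu/\omega_p$, and the Lipschitz constant of $\mathcal N$ is of order $r\omega_p^2/\nu^2$. The iteration of (9) converges for $|k|\ll\nu^2/\omega_p\sim10^{-5}T$. For $S-1\sim1$ and $T\sim100$ GeV, the growth is faster than the expansion when $|k|\gtrsim\sqrt{\sigma H}\sim10^{-7}T$. The formula thus covers modes that grow by many e-folds in a Hubble time.

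## IV. MAGNETIC FIELD AMPLIFICATION: THE OHMIC LIMIT

Section III leaves open the possibility that eq. (5) amplifies at small $v$ through some special motion of the scalar, or at some finite wave number. We now exclude this. Let $\alpha$ be the positive root of

$$
\sinh^2\alpha+3\alpha\tanh\alpha=2,\qquad\text{and let}\qquad v_*=\frac{\sigma}{\sinh\alpha}.\tag{14}
$$

The left side of the equation is increasing. It is below 2 at $\alpha=0.730$ and above 2 at $\alpha=0.731$, and $v_*\approx1.255\,\sigma$.

Let $v$ be any square integrable function on $[0,\eta]$, with mean square $\overline{v^2}<v_*^2$, and let $\Delta\phi=\phi(\eta)-\phi(0)$. We will show that for every $k$

$$
|B_k(\eta)|\le C_0\sqrt{|B_k(0)|^2+|E_k(0)|^2}\;\exp\left[\frac{(\lambda\Delta\phi)^2}{4\sigma\eta\,\big(1-\overline{v^2}/v_*^2\big)}\right],\tag{15}
$$

where $C_0$ is a pure number. No equation of motion for $\phi$ is used. The bound therefore holds for a homogeneous scalar with any potential, including its backreaction. For $\overline{v^2}\ll v_*^2$, the exponential is the amplification factor that Ref. [3] obtained for a rolling field.

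We use the Bellman function method of optimal control. It suffices to treat real $\beta$. Choose units in which $\sigma=2$ and put $c=v_*^2=4/\sinh^2\alpha$, so that $25/4<c<19/3$. Then $y=e^\eta\beta$ obeys

$$
\ddot y=(p-b)\,y,\qquad p=kv+\frac c2,\qquad b=k^2+b_0,\qquad b_0=\frac c2-1 .
$$

Suppose that we can find numbers $\ell$ and $d$ such that

$$
P(W)\equiv(W^2+b)^2+d-\ell W\ge0\ \ \text{for all }W,\qquad \mathcal I\equiv\lim_{L\to\infty}\int_{-L}^{L}\left(\sqrt P-W^2-b\right)dW\ge0,\tag{16}
$$

$$
\ell\ge2c,\qquad \ell-d\ge ck^2+\frac{c^2}{4}.\tag{17}
$$

Define

$$
f(W)=W^2+b-\sqrt{P(W)},\qquad N=|y|\exp\left(\frac2\ell\int_0^{\dot y/y}f(W)\,dW\right).
$$

Between zeros of $y$, the ratio $W=\dot y/y$ obeys $\dot W=p-b-W^2$. Since $f^2-2f(W^2+b)=d-\ell W$,

$$
\ell\,\frac{d\ln N}{d\eta}=\ell W+2f\,(p-b-W^2)=p^2+d-(p-f)^2\le p^2+d .
$$

At a zero of $y$, $W$ jumps from $-\infty$ to $+\infty$. Because $f=\ell/(2W)+O(W^{-2})$, $N$ has finite limits on both sides, and it is multiplied by $e^{-2\mathcal I/\ell}\le1$. Integrating and using (17), we obtain

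$$
\ell\,\ln\frac{e^{-\eta}N(\eta)}{N(0)}\le ck\,\lambda\Delta\phi-k^2\eta\left(c-\overline{v^2}\right)\le\frac{c^2(\lambda\Delta\phi)^2}{4\eta\,(c-\overline{v^2})}.\tag{18}
$$

Division by $\ell\ge2c$ gives the exponent in (15). We must now choose $\ell$ and $d$.

For $k^2\le8b_0$, write $b=b_0\kappa^2$ with $1\le\kappa\le3$, and take

$$
P=(W-\kappa)^2\left[(W+\kappa)^2+c\kappa^2\right],\qquad \ell=2c\kappa^3,\qquad d=\left(2c-\frac{c^2}{4}\right)\kappa^4 .
$$

Then

$$
\ell-d-ck^2-\frac{c^2}4=c\,(\kappa-1)^2\left[\left(\frac c4-1\right)(\kappa+1)^2-\kappa^2\right]\ge0,
$$

because $c/4-1>9/16$. To compute $\mathcal I$, put $x=1+W/\kappa$. A primitive of $(x-2)\sqrt{x^2+c}$ is

$$
\Phi(x)=\tfrac13(x^2+c)^{3/2}-x\sqrt{x^2+c}-c\,\mathrm{arsinh}(x/\sqrt c).
$$

The contributions from $W=\pm L$ cancel the subtraction in (16) as $L\to\infty$, leaving

$$
\mathcal I=-2\kappa^3\Phi(2)=\frac{8\kappa^3\cosh\alpha}{3\sinh^3\alpha}\left(\sinh^2\alpha+3\alpha\tanh\alpha-2\right)=0 .
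$$

This is the origin of eq. (14).

For $k^2>8b_0$ we have $b>19$, and we take $\ell=11b$ and $d=14b/3$. Conditions (17) hold because $\ell-d>cb\ge ck^2+c^2/4$. With $W=\sqrt b\tan\theta$,

$$
P=(W^2+b)^2(1+x-z),\qquad x=\frac{14}{3b}\cos^4\theta,\qquad z=\frac{11}{\sqrt b}\sin\theta\cos^3\theta .
$$

Here $z^2\le121\cdot27/(256\,b)<0.7$, so $P>0$. For $t^2\le0.7$,

$$
\tfrac12\left(\sqrt{1+t}+\sqrt{1-t}\right)\ge1-\frac{t^2}8-\frac{t^4}{14}.
$$

Indeed, the nonconstant Taylor coefficients of the left side are negative, so it is enough to check the endpoint, where $0.8796>0.8775$. Apply this with $t=z/(1+x)$, and use $\sqrt{1+x}\ge1+x/2-x^2/8$. Symmetrizing in $\theta$ gives

$$
\mathcal I\ge b^{3/2}\int_{-\pi/2}^{\pi/2}\left(\frac x2-\frac{x^2}8-\frac{z^2}8-\frac{z^4}{14}\right)\frac{d\theta}{\cos^4\theta}
=\pi\sqrt b\left[\frac73-\frac{121}{64}-\frac1b\left(\frac{49}{48}+\frac{14641}{2048}\right)\right].
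$$

The bracket exceeds $0.442-8.17/b$, which is positive for $b>19$.

In both cases $N/\sqrt{y^2+\dot y^2/b}$ lies between two positive numbers that do not depend on $k$. The logarithm of this ratio is the integral from $0$ to $W$ of $2f/\ell-W/(W^2+b)$. In the first case it is a fixed bounded function of $W/\kappa$. In the second case, $|\sqrt{1+t}-1-t/2|\le t^2/2$ shows that it is $O(b^{-1/2})$. Finally, $\dot y(0)=\dot\beta(0)+\beta(0)$, $|\dot\beta|=|kE_k|$ and $b\ge\max(k^2,1)$. This completes the proof of (15).

For a periodic $\phi$, the first inequality in (18) shows that every mode with $k\ne0$ decays exponentially if $\langle v^2\rangle<v_*^2$. It also limits the growth above threshold. If $\Gamma>0$, the function $e^{-\Gamma\eta}\beta$ obeys eq. (5) with $\sigma$ replaced by $\sigma+2\Gamma$, $k^2$ by $k'^2=k^2+\Gamma(\Gamma+\sigma)$, and $v$ by $kv/k'$. It does not decay, so

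$$
\Gamma\le\tfrac12\left(\sqrt{\langle v^2\rangle}\,\sinh\alpha-\sigma\right).\tag{19}
$$

We now show that $v_*$ cannot be replaced by a larger number. The choice of motion is suggested by the role of solitons and Lamé potentials in extremal problems for Schrödinger operators [16,17]. Let $\mathrm{dn}$ and $Z$ be the Jacobi elliptic and zeta functions with parameter $M$, and let $\epsilon=\langle\mathrm{dn}^2\rangle$, so that $Z'=\mathrm{dn}^2-\epsilon$. Take

$$
\lambda\phi=-\frac{2\Omega}{k}\,Z(\Omega\eta),\qquad k^2=\frac{\sigma^2}4-\Omega^2Q,\qquad Q=2-M-\mathrm{dn}^2\alpha-2\epsilon .\tag{20}
$$

Then $y=e^{\sigma\eta/2}\beta$ satisfies Lamé's equation

$$
\ddot y=\Omega^2\left[2M\,\mathrm{sn}^2(\Omega\eta)-M-\mathrm{dn}^2\alpha\right]y .
$$

Hermite's solutions of this equation are $e^{\pm\Omega Z(\alpha)\eta}$ times periodic functions [18]. Thus $\Gamma=\Omega Z(\alpha)-\sigma/2$. At $\Gamma=0$ we have $k^2=\Omega^2[Z(\alpha)^2-Q]$ and

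$$
\frac{\langle v^2\rangle}{\sigma^2}=\frac{\langle\mathrm{dn}^4\rangle-\epsilon^2}{Z(\alpha)^2\,[Z(\alpha)^2-Q]}.
$$

As $M\to1$, $\epsilon\to0$ and $1-M$ is exponentially small in $1/\epsilon$. Up to such terms,

$$
Z(\alpha)=\tanh\alpha-\epsilon\alpha,\qquad Q=\tanh^2\alpha-2\epsilon,\qquad \langle\mathrm{dn}^4\rangle=\tfrac23\epsilon .
$$

By (14), $k^2>0$ for small $\epsilon$, and

$$
\frac{\langle v^2\rangle}{\sigma^2}\to\frac{1}{3\tanh^2\alpha\,(1-\alpha\tanh\alpha)}=\frac1{\sinh^2\alpha}.
$$

A slight increase of $\Omega$ makes $\Gamma$ positive. There are therefore smooth periodic motions that amplify with $\langle v^2\rangle$ arbitrarily close to $v_*^2$. They are sawtooth waves, made of a slow roll and a fast return, rather than free oscillations in a potential.

We finally turn to the harmonic oscillation of Ref. [3]. The bound above excludes amplification for $\Lambda m<\sqrt2\,v_*$. We claim that $\Lambda m\ge4\sigma$ is sufficient at every mass.

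Suppose first that $\Lambda\le3$. Take $k=m/2$ and $\beta=\sum_{n\ \mathrm{odd}}\beta_ne^{(s+in)m\eta/2}$, with $\beta_{-n}=\beta_n^*$ and $s\ge0$. Equation (5) becomes

$$
D_n\beta_n=\Lambda(\beta_{n-2}+\beta_{n+2}),\qquad D_n=(s+in)^2+\frac{2\sigma}{m}(s+in)+1 .
$$

The roots of this quadratic in $s+in$ lie in the left half plane, so $|D_n|$ increases with $s$ and $|D_n|\ge n^2-1$. For $n\ge3$, the recursion $t_n=\Lambda/(D_n-\Lambda t_{n+2})$ for $t_n=\beta_n/\beta_{n-2}$ is a contraction of the disc $|t|\le1/2$ into its interior. It defines rapidly decreasing coefficients, with $t_3$ continuous in $s$. The equation for $n=1$ has a nonzero solution when $|D_1-\Lambda t_3|=\Lambda$. At $s=0$ the left side is less than $2\sigma/m+\Lambda/2\le\Lambda$, and it diverges as $s\to\infty$. Hence there is a solution with $s>0$.

For $\Lambda>3$ we use sum rules. For real $\beta$, the function $\psi=e^{(\sigma\eta-i\lambda\phi)/2}(\beta+i\dot\beta/k)$ obeys

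$$
\dot\psi=-ik\psi+U\psi^*,\qquad U=\tfrac12(\sigma+iv)\,e^{-i\lambda\phi}.
$$

This is the self-adjoint Zakharov-Shabat system with spectral parameter $k$. Its Lyapunov exponent is $\gamma(k)=\Gamma(k)+\sigma/2\ge0$. For smooth periodic $U$, the trace formulae [19] state that

$$
\int_{-\infty}^\infty\gamma\,dk=\frac\pi2\left\langle|U|^2\right\rangle,\qquad \int_{-\infty}^\infty k^2\gamma\,dk=\frac\pi8\left\langle|\dot U|^2+|U|^4\right\rangle .
$$

For our $U$ they become

$$
\int\gamma\,dk=\frac\pi8\left(\sigma^2+\langle v^2\rangle\right),\qquad \int k^2\gamma\,dk=\frac{\pi}{128}\left\langle\sigma^4+6\sigma^2v^2+5v^4+4\dot v^2\right\rangle .\tag{21}
$$

If no mode grows, then $0\le\gamma\le\sigma/2$. At fixed $\int\gamma\,dk$, the second moment is smallest when $\gamma=\sigma/2$ on an interval centered at the origin, so $\int k^2\gamma\,dk\ge(\int\gamma\,dk)^3/(3\sigma^2)$. With $X=(\Lambda m/\sigma)^2$, this reads

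$$
\frac{\pi^2}{12}\left(1+\frac X2\right)^3\le1+3X+\left(\frac{15}8+\frac2{\Lambda^2}\right)X^2 .
$$

At $X=16$ and $\Lambda>3$, the left side exceeds 599 and the right side is below 586. After division by $X^2$, the left side increases for $X\ge16$ and the right side decreases. The inequality therefore fails for all $X\ge16$, and some mode grows.

In an Ohmic plasma, and for every mass, a harmonic oscillation thus gives

$$
\text{no amplification for }\ \Lambda m\le1.77\,\sigma,\qquad \text{amplification for }\ \Lambda m\ge4\sigma .\tag{22}
$$

## V. CONCLUSIONS

An oscillating pseudoscalar amplifies HM fields at much smaller velocities than Ohm's law implies. Within the Ohmic equation the estimate of Ref. [3] has the correct scaling, and the exact threshold over all periodic motions is a root mean square $\lambda\dot\phi$ of $1.255\,\sigma$. With a finite collision time the threshold for a light field is, up to the small correction in (11), at most $\omega_p$. The amplified modes have long wavelengths, and their growth rate is given by eq. (8).

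At the EW scale these two thresholds are about $69\,T$ and $0.27\,T$, so the energy density required of the scalar falls by a factor of about $6\times10^4$. If that energy density is not to exceed that of the radiation, the Ohmic threshold requires $1/\lambda\lesssim0.09\,T$, where the effective coupling cannot be trusted. The new threshold is met for $1/\lambda\lesssim20\,T$. This is still a strong coupling, and the effect should be easier to realize when the scalar dominates the energy density, as it does during reheating.

The results of section III describe the linear stage of the instability in an equilibrium plasma with a slowest relaxation rate. The criterion $S>1$ is exact for long wavelengths, but we have not excluded that shorter modes become unstable earlier. We have also not computed the saturation of the instability or the Chern-Simons number it leaves behind. Both helicities grow at the same rate at order $k^2$, so an application to baryogenesis will depend on the initial phase of the scalar and on the way its oscillations end.
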